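\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O_\ell}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Exact convergence rates of Neumann series of Bessel functions for perturbed Bessel equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The regular solution of $-u''+\bigl(\frac{\ell(\ell+1)}{x^2}+q(x)\bigr)u=\omega^2u$ is the sum of a Neumann series of Bessel functions found by Kravchenko and Torba. We determine how fast this series converges uniformly in $\omega\in\mathbb R$. For $q\in W_1^m$ the truncation error is $O(N^{-m-1})$, and this is optimal, unless one of certain odd derivatives of $q$ is nonzero at the origin. If the first such derivative has order $k$ and $m\ge 2k+3$, the error is asymptotic to an explicit multiple of $N^{-2k-23/6}$. So the exponent in the earlier estimate can be doubled under necessary and sufficient conditions at the origin, while in general that estimate is false, already for $q(x)=x$.

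For potentials with $x^\mu q\in L_1$, $\mu<1$, the optimal bound is $O(N^{-1}+N^{2\mu-11/6})$, and uniform convergence holds throughout the class exactly when $\mu\le 11/12$. We also settle a conjecture on the smoothness of the transmutation kernel and treat the derivative of the solution.
\end{abstract}

\section{Introduction}

We study the perturbed Bessel equation
\begin{equation}\label{Eq}
Lu=-u''+\Bigl(\frac{\ell(\ell+1)}{x^2}+q(x)\Bigr)u=\omega^2u,\qquad x\in(0,b],
\end{equation}
with real $\ell\ge-1/2$ and a complex potential $q$. Let $j_\ell$ be the spherical Bessel function and $b_\ell(z)=zj_\ell(z)$. The regular solution $u(\omega,x)$ is normalized by $u\sim b_\ell(\omega x)$ as $x\to0$.

Neumann series of Bessel functions with coefficients independent of $\omega$ were constructed for $\ell=0$ in \cite{KNT} and for \eqref{Eq} in \cite{KTC}. By expanding the transmutation kernel in Jacobi polynomials, Kravchenko and Torba \cite{KT} obtained the form adapted to the singularity,
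\begin{equation}\label{NSBF}
u(\omega,x)=b_\ell(\omega x)+\sum_{n=0}^\infty\beta_n(x)j_{\ell+2n+1}(\omega x).
\end{equation}
If $u_N$ retains the terms with $n\le N$, the accuracy of this representation is measured by
\[
E_N(x)=\sup_{\omega\in\mathbb R}|u(\omega,x)-u_N(\omega,x)|.
\]
Theorem 5.2 of \cite{KT} gives \eqref{NSBF} when $x^\mu q\in L_1(0,b)$ for some $\mu<1/2$, and states that
\begin{equation}\label{Old}
E_N(x)\le c(x)N^{-p}\qquad\text{for }q\in W_1^{2p-1}[0,b].
\end{equation}
The experiments in \cite[Section 8.3]{KT} suggest that this exponent is about half of the true one. We know of no better estimate for $\ell\ne0$. For the regular equation, $\ell=0$, the bound $O(N^{-m-1})$ is known when $q\in W_2^m$; see \cite[Section 4]{KT26} and the earlier estimates in \cite[Appendix A]{KT16}.

The true rate turns out to depend on the derivatives of $q$ at the origin whose orders lie in
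\[
\cO=\begin{cases}\{1,3,5,\dots\},&\ell\notin\mathbb N_0,\\ \{1,3,\dots,2\ell-1\},&\ell\in\mathbb N_0\quad(\mathcal O_0=\emptyset).\end{cases}
\]
For $q\in W_1^m[0,b]$ let $k$ be the least $j\in\cO$ with $j\le m-1$ and $q^{(j)}(0)\ne0$, and let $k=\infty$ if there is none. We prove that
\begin{equation}\label{Main}
\begin{aligned}
E_N(x)&\le CN^{-m-1}&&\text{if }m\le 2k+2,\\
E_N(x)&\sim C_{\ell,k}\,|q^{(k)}(0)|\,x^{k+2}N^{-2k-23/6}&&\text{if }m\ge 2k+3,
\end{aligned}
\end{equation}
with an explicit $C_{\ell,k}>0$. The first bound is uniform in $x$ and cannot be improved even for $q\in C^m$. For $m=2p-1$ it replaces $N^{-p}$ in \eqref{Old} by $N^{-2p}$. It needs no condition at the origin if $m\le4$ or $\ell=0$, and in the latter case it extends the known rate from $W_2^m$ to $W_1^m$. For integer $\ell$, the vanishing of the derivatives with orders in $\cO$ is the trivial monodromy condition of Duistermaat and Gr\"unbaum \cite{DG}.

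The second line of \eqref{Main} shows that \eqref{Old} is false for $p\ge6$ and every $\ell\neq0$: for $q(x)=x$ the error has exact order $N^{-35/6}$. The proof of \eqref{Old} rests on the expansion \cite[(2.8)--(2.9)]{KT}, which comes from \cite[Proposition 4.5]{KTC} and goes back to \cite{FH}. The recursion for its coefficients in \cite{KTC} contains $(B'(x)-B'(0))/x$ where the equation requires $B'(x)/x$. These agree for even potentials, but not for $q(x)=x$. The representation \eqref{NSBF} itself is not affected.

For singular potentials we extend \eqref{NSBF} to all $\mu<1$ and prove the optimal bound
\begin{equation}\label{MainSing}
E_N(x)\le C\bigl(N^{-1}+N^{2\mu-11/6}\bigr),\qquad x^\mu q\in L_1(0,b).
\end{equation}

The argument in \cite{KT} passes through the $L_2$ norm of the kernel. We work instead with $u$ as a function of $\omega$. On each dyadic interval it is a combination of $e^{\pm i\omega x}$, and we measure the amplitudes in weighted Wiener (Beurling) algebras. The amplitudes are estimated with the ansatz of Fitouhi and Hamza \cite{FH}, allowing singular coefficients, and with the classical exponential expansions of \cite[Section 1.4]{Mar}. The sixths in the exponents come from the turning point of the first omitted Bessel function.

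Section \ref{S2} collects the preliminaries. Section \ref{S3} estimates remainders of general Neumann series, and Section \ref{S4} describes the regular solution at high frequencies. In Section \ref{S5} we prove \eqref{Main} and \eqref{MainSing} and draw conclusions for smooth and analytic potentials. Optimality is proved in Section \ref{S6}, and the derivative is treated in Section \ref{S7}. Appendix \ref{App} contains an estimate for sums of Bessel functions.

\section{Bessel functions, Neumann series and Green's formula}\label{S2}

Put $\nu=\ell+\frac12$, $\nu_n=\nu+2n+1$ and $a_*=\max\operatorname{Ai}=0.5356\ldots$ For $\lambda\ge1$ and $w>0$,
\begin{equation}\label{B1}
\begin{gathered}
|J_\lambda(w)|\le\frac{(w/2)^\lambda}{\Gamma(\lambda+1)}\le\Bigl(\frac{ew}{2\lambda}\Bigr)^\lambda,\qquad |J_\lambda(w)|\le 2^{1/3}a_*\lambda^{-1/3},\\
J_\lambda^2(w)\le\tfrac2\pi(w^2-\lambda^2)^{-1/2}\qquad(w>\lambda),
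\end{gathered}
\end{equation}
see \cite[\S3.31]{W}, \cite{Lan} and \cite[\S13.74]{W}. Hence
\begin{equation}\label{B2}
w^{1/2}|J_\lambda(w)|\le C\lambda^{1/6},\quad w^{-1/2}|J_\lambda(w)|\le C\lambda^{-5/6},\quad w^{1/2}|J_\lambda(w)|\le1\ \ (w\ge2\lambda).
\end{equation}
Together with $J_\lambda(\lambda+a\lambda^{1/3})=(2/\lambda)^{1/3}\operatorname{Ai}(-2^{1/3}a)+O(1/\lambda)$ \cite[9.3.4]{AS}, the bounds \eqref{B1} also give
\begin{equation}\label{B3}
\sup_{w>0}|b_{\ell+2N+2}(w)|\sim\sqrt\pi\,a_*N^{1/6},\qquad N\to\infty .
\end{equation}

The functions $j_{\ell+2n+1}$ are orthogonal on $(0,\infty)$. For a bounded $F$ with $F(w)=O(w^{-\sigma})$, $\sigma>0$, set
\[
\beta_n[F]=\frac{4\nu_n}\pi\int_0^\infty F(w)j_{\ell+2n+1}(w)\,dw,\qquad R_NF=\sum_{n>N}\beta_n[F]\,j_{\ell+2n+1}.
\]
By \eqref{B2}, $|\beta_n[F]|\le C(n+1)^2\sup(1+w)^\sigma|F(w)|$, so the series converges absolutely. We write $\|\cdot\|_\infty$ for the supremum over $(0,\infty)$.

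\begin{lemma}\label{LExp}
Let $z^{-\ell-1}F(z)$ be an even entire function of exponential type at most $1$, and let $F(w)=O(w^{-\sigma})$ as $w\to+\infty$ for some $\sigma>0$. Then $F=\sum_{n\ge0}\beta_n[F]j_{\ell+2n+1}$, uniformly on bounded sets.
\end{lemma}

\begin{proof}
If $F\in L_2(0,\infty)$, then $F(z)=\int_0^1K(t)b_\ell(zt)\,dt$ with $K\in L_2(0,1)$, by the Paley--Wiener theorem for the Hankel transform \cite{Gr}. The functions $t^{\ell+1}P_n^{(\nu,0)}(1-2t^2)$ form an orthogonal basis of $L_2(0,1)$, and this transform maps them to $j_{\ell+2n+1}$ \cite[Lemmas 4.2, 5.1]{KT}. This proves the claim. In general, apply it to $F((1-\epsilon)z)\sin(\epsilon z)/(\epsilon z)$ and let $\epsilon\to0$, using the bound for $\beta_n$ and \eqref{B1}.
\end{proof}

The coefficients of such a series are determined by the Taylor coefficients of $z^{-\ell-1}F$, so they are unique. Let
\[
\Phi_j(z)=z^{-j}b_{\ell+j}(z),\qquad \cF_m=\operatorname{span}\{\Phi_1,\dots,\Phi_m\}.
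\]
Repeated use of $(2\lambda+1)j_\lambda/z=j_{\lambda-1}+j_{\lambda+1}$ shows that $\cF_m$ lies in the span of $j_{\ell+2n+1}$, $0\le n<m$. Thus $R_N$ annihilates $\cF_m$ for $N\ge m-1$.

The substitution $q_x(t)=x^2q(xt)$, $\omega\mapsto\omega x$ reduces every statement about a point $x$ to the point $1$ of the interval $(0,1]$. The norms of $q_x$ in $W_1^m[0,1]$ and in $X_\mu=L_1((0,1),t^\mu dt)$, $\mu<1$, are bounded by the corresponding norms of $q$, up to a constant independent of $x$. All proofs are therefore given for $x=1$. Constants may depend on $\ell$, on the exponents involved and on an upper bound for the norm of $q$.

For $q\in X_\mu$ the regular solution is obtained by successive approximations, which converge uniformly on bounded sets of potentials \cite[Section 2]{KST}. The function $\omega^{-\ell-1}u$ and its derivative in $t$ are even and entire in $\omega$, of exponential type at most $t$. For $\mu<\mu'<1$,
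\begin{equation}\label{KSTest}
|u(\omega,t)-b_\ell(\omega t)|\le C\min(1,|\omega t|)^{\ell+1}e^{|\operatorname{Im}\omega|t}\Bigl(\frac t{1+|\omega|t}\Bigr)^{1-\mu'},
\end{equation}
and for fixed $\omega$ the $t$-derivative of this difference is $O(t^{\ell+1-\mu'})$ as $t\to0$. So Lemma \ref{LExp} applies to
\[
F[q](\omega)=u(\omega,1)-b_\ell(\omega).
\]
This gives \eqref{NSBF} for all $\mu<1$, with $\beta_n(1)=\beta_n[F[q]]$ and $E_N(1)=\|R_NF[q]\|_\infty$. Moreover, $q\mapsto R_NF[q](z)$ is continuous and holomorphic on $X_\mu$. By Cauchy's formula the lemma also applies to the first variation $F^{(1)}[h]=\frac d{d\epsilon}F[\epsilon h]\big|_{\epsilon=0}$.

If $p$ ranges over a bounded subset of $X_\mu$, every solution of $f''=(\ell(\ell+1)t^{-2}+p)f$ satisfies
\begin{equation}\label{Near0}
|f(t)|+t|f'(t)|\le C\bigl(|f(1)|+|f'(1)|\bigr)\,t^{-\ell}(1-\log t),\qquad 0<t\le1.
\end{equation}
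This follows from Gr\"onwall's inequality, because for $t<r$ the Cauchy function of the equation with $p=0$ is at most $t^{-\ell}r^{\ell+1}\log(r/t)$. For fixed data at $t=1$ the solution is holomorphic in $p$. Hence it is Lipschitz in $p$, with the same weight.

Let $G(\omega,t)$ and $G_1(\omega,t)$ be the solutions of \eqref{Eq} with $G=0$, $G'=-1$ and $G_1=1$, $G_1'=0$ at $t=1$. A superscript $0$ refers to $q=0$. Suppose that $(L-\omega^2)v=-f$ and $|v|+t|v'|=O(t^{\ell+1+\epsilon})$ for some $\epsilon>0$. Then integration by parts and \eqref{Near0} give
\begin{equation}\label{Green}
v(1)=\int_0^1Gf\,dt,\qquad v'(1)=\int_0^1G_1f\,dt .
\end{equation}
In particular,
\begin{equation}\label{Born}
F[q](\omega)=\int_0^1G(\omega,t)q(t)b_\ell(\omega t)\,dt,\qquad F^{(1)}[h](\omega)=\int_0^1G^0(\omega,t)h(t)b_\ell(\omega t)\,dt .
\end{equation}

\section{Remainders of Neumann series}\label{S3}

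Fix $\chi\in C_c^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}y)=1$ for $y>0$, and $\chi_1\in C_c^\infty(1/2,2)$ equal to $1$ on the support of $\chi$. Normalize the Fourier transform by $f(y)=\int\hat f(\xi)e^{i\xi y}d\xi$ and let $\langle\xi\rangle=1+|\xi|$. For a function $f$ on $I=[1/2,2]$ and $\rho\ge0$ put
\[
\|f\|_\rho=\int_{\mathbb R}\langle\xi\rangle^\rho|\widehat{\chi f}(\xi)|\,d\xi .
\]
Directly from the definition,
\begin{equation}\label{Alg}
\begin{gathered}
\|gf\|_\rho\le C\|g\|_{C^{[\rho]+2}(I)}\|f\|_\rho,\qquad \|e^{i\xi y}f\|_\rho\le C\bigl(\|f\|_\rho+|\xi|^\rho\|f\|_0\bigr),\\
\|f\|_\rho\le\|f\|_0^{1-\rho/\rho'}\|f\|_{\rho'}^{\rho/\rho'}\qquad(\rho<\rho').
\end{gathered}
\end{equation}
Let $\sigma>0$. A continuous function $F$ on $(0,\infty)$ belongs to $\cS^{\sigma,\rho}$, with norm at most $M$, if $|F|\le M$ on $(0,1]$ and for every $\Lambda=1,2,4,\dots$
\[
F(\Lambda y)=e^{i\Lambda y}f_+(y)+e^{-i\Lambda y}f_-(y),\quad y\in I,\qquad\|f_\pm\|_\rho\le M\Lambda^{-\sigma}.
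\]
In that case $|F(w)|\le CM(1+w)^{-\sigma}$.

The Laplace transform of $J_\lambda(w)/w$ \cite[\S13.2]{W} gives, for real $\tau$,
\begin{equation}\label{Weber}
\lambda\int_0^\infty e^{i\tau w}J_\lambda(w)\frac{dw}w=\zeta(\tau)^\lambda,
\end{equation}
where $\zeta(\tau)=\sqrt{1-\tau^2}+i\tau$ for $|\tau|\le1$ and $\zeta(\tau)=i\operatorname{sgn}\tau\,(|\tau|-\sqrt{\tau^2-1})$ otherwise. Always $|\zeta|\le1$ and $\zeta-\zeta^{-1}=2i\tau$. The next lemma is proved in Appendix \ref{App}.

\begin{lemma}\label{LSum}
For $N\ge1$, $\tau\in\mathbb R$ and $z>0$,
\[
z^{-1/2}\Bigl|\sum_{n>N}\zeta(\tau)^{\nu_n}J_{\nu_n}(z)\Bigr|\le C\bigl(N^{-1/2}|1-\tau|^{1/4}+N^{-5/6}\bigr).
\]
\end{lemma}

\begin{proposition}\label{PRem}
If $\sigma>0$ and $\rho\ge1/4$, then
\[
\|R_NF\|_\infty\le C\bigl(N^{-\sigma-\rho}+N^{1/6-2\sigma}\bigr)\|F\|_{\cS^{\sigma,\rho}},\qquad N\ge1 .
\]
\end{proposition}

\begin{proof}
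We may assume that the norm is $1$ and that $N$ is large. Put $F_\Lambda(w)=\chi(w/\Lambda)F(w)$. The function $F-\sum_{\Lambda>N/2}F_\Lambda$ is bounded and supported in $(0,N]$. There $|J_{\nu_n}|\le(e/4)^{2n}$ for $n>N$, so its contribution is exponentially small.

\emph{The range $N/2<\Lambda\le N^2$.} By complex conjugation it suffices to treat the term with $f_+$. It equals $\int\widehat{\chi f_+}(\xi)F_{\Lambda,\xi}\,d\xi$, where
\[
F_{\Lambda,\xi}(w)=e^{i\tau_0w}\chi_1(w/\Lambda),\qquad\tau_0=1+\xi/\Lambda .
\]
Let $\Xi=\Lambda\langle\xi\rangle/N^2$. We claim that
\begin{equation}\label{Claim}
\|R_NF_{\Lambda,\xi}\|_\infty\le C\bigl(1+\Lambda^{1/2}N^{-5/6}\bigr)\Xi^\rho .
\end{equation}
For $\psi\in C_c^\infty(1/2,2)$ write $g_\psi(w)=\Lambda^{1/2}e^{i\tau_0w}\psi(w/\Lambda)$ and $c_n[g]=2\nu_n\int_0^\infty gJ_{\nu_n}\,dw/w$. Then
\[
R_NF_{\Lambda,\xi}(z)=z^{-1/2}\sum_{n>N}c_n[g_\psi]J_{\nu_n}(z)\qquad\text{for }\psi=y^{1/2}\chi_1 .
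\]
For any $\psi$, \eqref{Weber} gives $c_n[g_\psi]=2\Lambda^{1/2}\int\hat\psi(\eta)\zeta(\tau_0+\eta/\Lambda)^{\nu_n}d\eta$. Hence by Lemma \ref{LSum}
\begin{equation}\label{Tail}
\sup_{N'\ge N}z^{-1/2}\Bigl|\sum_{n>N'}c_n[g_\psi]J_{\nu_n}(z)\Bigr|\le C\|\psi\|_{C^2}\bigl(\Xi^{1/4}+\Lambda^{1/2}N^{-5/6}\bigr).
\end{equation}
Since $\rho\ge1/4$, this proves \eqref{Claim} for $\Xi\ge1$.

Now let $\Xi<1$, so that $\langle\xi\rangle\le4\Lambda$. The operator $\cB=(w\,d/dw)^2+w^2$ is symmetric with respect to $dw/w$, and $\cB J_\lambda=\lambda^2J_\lambda$. Also $\cB g_\psi=g_{\tilde\psi}$ with
\[
\tilde\psi=(y\,d/dy)^2\psi+i(\Lambda+\xi)y(2y\psi'+\psi)-(2\Lambda\xi+\xi^2)y^2\psi .
\]
So for a fixed integer $j\ge\rho$ we have $c_n[g_\psi]=(\Lambda\langle\xi\rangle/\nu_n^2)^jc_n[g_{\psi_j}]$ with $\|\psi_j\|_{C^2}\le C$. Summation by parts with the monotone factor $\nu_n^{-2j}$, and \eqref{Tail} for $\psi_j$, gain the factor $\Xi^j$. This proves \eqref{Claim}.

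Integration in $\xi$ gives $\|R_NF_\Lambda\|_\infty\le C(1+\Lambda^{1/2}N^{-5/6})\Lambda^{\rho-\sigma}N^{-2\rho}$. Summing over $\Lambda$ we obtain two geometric sums. The end terms of the first have orders $N^{-\sigma-\rho}$ and $N^{-2\sigma}$, and those of the second $N^{-\sigma-\rho-1/3}$ and $N^{1/6-2\sigma}$. Each sum is at most a constant times its larger end term, or $C\log N$ times either end term if its ratio is $1$. In all cases the required bound follows.

\emph{The range $\Lambda>N^2$.} Let $\lambda=\nu+2N+2$. Parseval's identity for the basis used in Lemma \ref{LExp}, with $\lambda$ in place of $\nu$, shows that $R_N$ has the kernel (cf.\ \cite{Wil})
\[
\sqrt{zw}\int_0^1J_\lambda(zr)J_\lambda(wr)\,r\,dr=\sqrt{zw}\,\frac{zJ_{\lambda+1}(z)J_\lambda(w)-wJ_\lambda(z)J_{\lambda+1}(w)}{z^2-w^2}.
\]
Let $\Lambda/2\le w\le2\Lambda$. By \eqref{B2} the kernel is at most $CN^{1/6}/\Lambda$ for $z\le\Lambda/4$, and at most $C\min(N^{1/3},|z-w|^{-1})$ for $z\ge\Lambda/4$. Hence $\|R_NF_\Lambda\|_\infty\le C(N^{1/6}+\log\Lambda)\Lambda^{-\sigma}$. The sum over $\Lambda>N^2$ is $O(N^{1/6-2\sigma})$.
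\end{proof}

The second term in Proposition \ref{PRem} is attained by the first variations at power potentials. For $s>0$ put
\[
d_n=\frac{(-1)^n}4\,\frac{(1-\frac s2)_n(1+\nu-\frac s2)_n}{(\frac s2)_{n+1}(\nu+\frac s2)_{n+1}},\qquad
D_s=\frac{\Gamma(\frac s2)\Gamma(\nu+\frac s2)}{4\,\Gamma(1-\frac s2)\Gamma(1+\nu-\frac s2)},
\]
and $F_s=\sum_{n\ge0}2\nu_nd_nj_{\ell+2n+1}$.

\begin{lemma}\label{LPow}
The function $v=t^sF_s(\omega t)$ satisfies $(L^0-\omega^2)v=-t^{s-2}b_\ell(\omega t)$, and $F_s=F^{(1)}[t^{s-2}]$. If $D_s\ne0$, then
\[
\|R_NF_s\|_\infty\sim\sqrt\pi\,a_*|D_s|N^{1/6-2s}.
\]
\end{lemma}

\begin{proof}
With $F_s=\sqrt{\pi/(2z)}\,Y$ the differential equation becomes
\begin{equation}\label{Yeq}
\cB Y+2(s-1)zY'+\bigl((s-1)^2-\nu^2\bigr)Y=zJ_\nu .
\end{equation}
The left-hand side maps $2\lambda J_\lambda$ to $z[((\lambda+s-1)^2-\nu^2)J_{\lambda-1}+((\lambda-s+1)^2-\nu^2)J_{\lambda+1}]$. So \eqref{Yeq} holds because $s(s+2\nu)d_0=1$ and
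\[
(2n+s)(2n+s+2\nu)d_n=-(2n-s)(2n-s+2\nu)d_{n-1}.
\]
Then $F_s=F^{(1)}[t^{s-2}]$ by \eqref{Green} and \eqref{Born}, and $\beta_n[F_s]=2\nu_nd_n$ by uniqueness.

Stirling's formula gives $d_n=(-1)^nD_sn^{-2s}(1+O(1/n))$, so $d_n+d_{n+1}=O(n^{-2s-1})$. Since $2\nu_nj_{\ell+2n+1}=b_{\ell+2n}+b_{\ell+2n+2}$,
\[
R_NF_s=d_{N+1}b_{\ell+2N+2}+\sum_{n>N}(d_n+d_{n+1})b_{\ell+2n+2}.
\]
We have $\sum_{M<n\le2M}|b_{\ell+2n+2}(z)|\le CM$ uniformly in $z$. For $z\ge2(\nu+4M+2)$ this follows from \eqref{B2}. For smaller $z$ it follows from the Cauchy--Schwarz inequality and the identity $J_\lambda^2+2\sum_{j\ge1}J_{\lambda+j}^2=2\lambda\int_0^zJ_\lambda^2\,dw/w\le1$ \cite[\S5.51]{W}. So the last series is $O(N^{-2s})$, and \eqref{B3} finishes the proof.
\end{proof}

\section{The regular solution at high frequencies}\label{S4}

\begin{lemma}\label{LG}
Let $m\ge1$ and $q\in W_1^m[0,1]$, or let $m=0$ and $q\in X_\mu$ with $\mu<1$. Let $0\le\rho<m+1$, $\sigma=m+1-\rho$ and $0<t\le1$. As functions of $\omega$:
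\begin{enumerate}
\item[(a)] $G(\omega,t)\Phi_m(\omega t)\in\cS^{\sigma,\rho}$ and, if $\sigma>1$, $G_1(\omega,t)\Phi_m(\omega t)\in\cS^{\sigma-1,\rho}$;
\item[(b)] if $m\ge1$, $\sigma>1$ and $\delta=1/(2m+1)$, then $(G-G^0)\Phi_m(\omega t)\in\cS^{\sigma+\delta,\rho}$ and $(G_1-G_1^0)\Phi_m(\omega t)\in\cS^{\sigma-1+\delta,\rho}$.
\end{enumerate}
All four norms are at most $Ct^{1-\sigma}$.
\end{lemma}

\begin{proof}
For bounded $\omega$, \eqref{Near0} and Cauchy's estimates in $\omega$ give the bound $Ct(1-\log t)\le Ct^{1-\sigma}$. So let $\omega=\Lambda y$, $y\in I$, with $\Lambda$ large. Below, the norms $\|\cdot\|_\rho$ are taken in $y$.

\emph{Step 1.} Put $V=\ell(\ell+1)t^{-2}+q$ and define
\[
p_0=1,\qquad p_{j+1}'=Vp_j-p_j'',\quad p_{j+1}(1)=0\qquad(0\le j\le m).
\]
The functions $r\mapsto t^2V(tr)$ are bounded in $W_1^m[1/2,1]$ uniformly in $t$. By induction, $r\mapsto t^jp_j(tr)$ is bounded in $W_1^{m+2-j}[1/2,1]$. Indeed, the recurrence bounds $t^{j+2}p_{j+1}'(tr)$ in $W_1^{m-j}$, and summation over dyadic intervals between $t$ and $1$ bounds $t^{j+1}p_{j+1}(t)$. In particular,
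\[
|p_j|+t|p_j'|\le Ct^{-j}\ \ (j\le m),\qquad\int_t^1|V|\le\frac Ct,\qquad\int_t^1|p_{m+1}'|\le\frac C{t^{m+1}}.
\]
Equation \eqref{Eq} has the solution $e_+=e^{i\omega t}g$, $g=\sum_{j\le m}p_j(2i\omega)^{-j}+\varepsilon$, where
\begin{equation}\label{Volt}
\varepsilon(t)=\int_t^1\frac{e^{2i\omega(r-t)}-1}{2i\omega}f(r)\,dr,\qquad f=V\varepsilon+\frac{p_{m+1}'}{(2i\omega)^m}.
\end{equation}
Let $t\ge1/\Lambda$, so that $\Lambda^{-1}\int_t^1|V|\le C$. By \eqref{Alg} and Gr\"onwall's inequality, $\|\varepsilon(t)\|_0\le C(\Lambda t)^{-m-1}$. Hence $\Lambda^{-1}\int_t^1\|f\|_0\le C(\Lambda t)^{-m-1}$. Applying \eqref{Alg} to \eqref{Volt} and to its derivative, and using $\rho<m+1$, we get
\begin{align*}
\|\varepsilon(t)\|_\rho+\Lambda^{-1}\|\varepsilon'(t)\|_\rho&\le\frac C\Lambda\int_t^1\bigl(\|f\|_\rho+(\Lambda r)^\rho\|f\|_0\bigr)dr\\
&\le C+\frac C\Lambda\int_t^1|V|\,\|\varepsilon\|_\rho\,dr .
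\end{align*}
A second use of Gr\"onwall's inequality gives
\begin{equation}\label{gEst}
\|g(t)\|_\rho+\Lambda^{-1}\|g'(t)\|_\rho\le C,\qquad 1/\Lambda\le t\le1 .
\end{equation}

\emph{Step 2.} For $t\ge1/\Lambda$, Hankel's asymptotic expansions give $\Phi_m(\omega t)=(\Lambda t)^{-m}\sum_\pm e^{\pm i\omega t}\phi_\pm$, where all $y$-derivatives of $\phi_\pm$ are bounded. So by \eqref{Alg} and \eqref{gEst}
\begin{equation}\label{ePhi}
\|e_+(\omega,t)\Phi_m(\omega t)\|_\rho\le C(\Lambda t)^{\rho-m}.
\end{equation}
For $t\le1/\Lambda$ write $e_+(t)=e_+(1/\Lambda)f_1(\Lambda t)+\Lambda^{-1}e_+'(1/\Lambda)f_2(\Lambda t)$. Here $f_1,f_2$ solve the equation in \eqref{Near0} with $p(r)=\Lambda^{-2}q(r/\Lambda)-y^2$ and data $(1,0)$, $(0,1)$ at $r=1$. They are entire in $y$, so their $y$-derivatives are $O((\Lambda t)^{-\ell}(1-\log\Lambda t))$. The $y$-derivatives of $\Phi_m(\omega t)$ are $O((\Lambda t)^{\ell+1})$. Since $\rho-m<1$, \eqref{ePhi} holds in this range too.

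The same estimates hold for $e_-(\omega,t)=e_+(-\omega,t)$. We have $e_\pm(1)=e^{\pm i\omega}$ and $e_\pm'(1)=e^{\pm i\omega}\pi_\pm$, where $\pi_\pm\mp i\omega$ is a polynomial in $1/\omega$ with bounded coefficients and no constant term. With $W=\pi_+-\pi_-=2i\omega+O(1/\omega)$,
\begin{equation}\label{Gform}
G=\frac{e^{i\omega}e_--e^{-i\omega}e_+}W,\qquad G_1=\frac{e^{i\omega}\pi_+e_--e^{-i\omega}\pi_-e_+}W .
\end{equation}
Since $\Lambda^{-1}(\Lambda t)^{\rho-m}=\Lambda^{-\sigma}t^{1-\sigma}$, (a) follows.

\emph{Step 3.} The difference $d=g-g^0$ satisfies $d''+2i\omega d'=Vd+qg^0$, $d(1)=0$ and $d'(1)=\pi_+-\pi_+^0$. It therefore solves the integral equation \eqref{Volt} with $f=Vd+qg^0$ and the extra term $d'(1)(1-e^{2i\omega(1-t)})/(2i\omega)$. Gr\"onwall's inequality gives $\|d\|_0+\Lambda^{-1}\|d'\|_0\le C/\Lambda$ for $t\ge1/\Lambda$. Interpolating with \eqref{gEst} for the exponent $m+\frac12$, we obtain
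\[
\|d\|_\rho+\Lambda^{-1}\|d'\|_\rho\le C\Lambda^{-\delta},\qquad\rho\le m .
\]
Since $q$ is bounded, the differences $f_j-f_j^0$ gain a factor $\Lambda^{-2}$ over the bounds of Step 2. Thus $e_\pm-e_\pm^0$ satisfy \eqref{ePhi} with an extra factor $\Lambda^{-\delta}$. As $\pi_\pm-\pi_\pm^0=O(1/\omega)$ is a polynomial in $1/\omega$, (b) follows from \eqref{Gform}.
\end{proof}

We now construct an approximate solution. Let
\[
\vt=t\,d/dt,\qquad\Delta_j=(\vt-2j)(\vt-2j-2\ell-1),\qquad T_j=t^2q-\Delta_j .
\]
The Bessel equation and the identity $z\Phi_j'=\Phi_{j-1}-(\ell+2j)\Phi_j$ give
\begin{equation}\label{Ansatz}
t^2(L-\omega^2)\bigl[A(t)\Phi_j(\omega t)\bigr]=(T_jA)\Phi_j(\omega t)-2\bigl((\vt-j)A\bigr)\Phi_{j-1}(\omega t).
\end{equation}
Suppose that $A_0=1$, and that
\begin{equation}\label{Rec}
2(\vt-j-1)A_{j+1}=T_jA_j,\qquad|A_{j+1}|+|\vt A_{j+1}|=O(t^\epsilon)\qquad(0\le j<m)
\end{equation}
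for some $\epsilon>0$. Then the sum $U=\sum_{j\le m}A_j(t)\Phi_j(\omega t)$ satisfies $t^2(L-\omega^2)U=h\,\Phi_m(\omega t)$ with $h=T_mA_m$. By \eqref{Green},
\begin{equation}\label{Par}
u(\omega,1)-U(\omega,1)=\int_0^1G(\omega,t)\Phi_m(\omega t)h(t)\frac{dt}{t^2}.
\end{equation}

Let $H_\sigma^r$ be the space of functions with $\vt^jf\in L_1((0,1),t^{-\sigma-1}dt)$ for $0\le j\le r$. Its elements satisfy $|\vt^jf|\le Ct^\sigma$ for $j<r$. For $a\ne\sigma$ the operator $\vt-a$ has a bounded right inverse $H^r_\sigma\to H_\sigma^{r+1}$. It is given by $t^a\int_0^tf(y)y^{-a-1}dy$ if $a<\sigma$ and by $-t^a\int_t^1f(y)y^{-a-1}dy$ if $a>\sigma$.

Let $k$ be as in the Introduction and $s=k+2$. If $k<\infty$, we also need the linearization of \eqref{Rec} for the potential $t^k$:
\begin{equation}\label{RecB}
B_0=0,\qquad2(\vt-j-1)B_{j+1}=\delta_{j0}t^s-\Delta_jB_j .
\end{equation}
We take for $B_j$ a multiple of $t^s$ when $j<s$, and a combination of $t^s$ and $t^s\log t$ when $j\ge s$. Put $h_1=-\Delta_mB_m$.

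\begin{lemma}\label{LCoef}
Let $m\ge1$, $q\in W_1^m[0,1]$, and let $\sigma\in(0,m+1)$ be a non-integer with $\sigma<s+1$. Put $c=0$ if $\sigma<s$, and $c=q^{(k)}(0)/k!$ otherwise. Then \eqref{Rec} has a solution with $|A_j(1)|\le C$ and
\[
h=ch_1+\tilde h,\qquad\|\tilde h\|_{H_\sigma^0}\le C .
\]
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the set of polynomials containing no power $t^i$ with $i\in\cO$. It is an algebra, because $\mathbb N_0\setminus\cO$ is closed under addition. Let $q^*\in\mathcal V$ be the Taylor polynomial of $q$ of degree $m-1$ with those powers deleted. By Taylor's formula,
\[
t^2q=t^2q^*+ct^s+\tilde q,\qquad\tilde q\in H_\sigma^m .
\]
We have $\Delta_jt^{2j+i}=i(i-2\ell-1)t^{2j+i}$. If $i\in\mathbb N_0\setminus\cO$, then either $i-2\in\mathbb N_0\setminus\cO$ or this coefficient vanishes. So $t^2q^*-\Delta_j$ maps $t^{2j}\mathcal V$ into $t^{2j+2}\mathcal V$, where $\vt-j-1$ is invertible. Hence the recurrence for $q^*$ has a solution $P_j\in t^{2j}\mathcal V$ with $P_0=1$.

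Put $A_j=P_j+cB_j+\tilde A_j$ with $\tilde A_0=0$. The recurrence \eqref{Rec} becomes
\begin{equation}\label{RecT}
2(\vt-j-1)\tilde A_{j+1}=T_j\tilde A_j+\tilde qP_j+c\bigl(t^s(P_j-\delta_{j0})+t^2qB_j\bigr).
\end{equation}
The terms after $T_j\tilde A_j$ lie in $H^m_\sigma$, since $\sigma<s+1$. If $\tilde A_j\in H_\sigma^{m+2-j}$, then $T_j\tilde A_j\in H_\sigma^{m-j}$, because $t^2q\in H_0^m$. As $\sigma$ is not an integer, we can solve for $\tilde A_{j+1}\in H_\sigma^{m+1-j}$. This constructs $A_1,\dots,A_m$ with the required behavior at $0$. Finally, $h-ch_1$ is the sum of the right-hand side of \eqref{RecT} for $j=m$ and of $(t^2q^*-\Delta_m)P_m\in t^{2m+2}\mathcal V$. Both lie in $H_\sigma^0$.
\end{proof}

\begin{proposition}\label{PStr}
Let $m\ge1$, $q\in W_1^m[0,1]$ and $\delta=1/(2m+1)$.
\begin{enumerate}
\item[(a)] If $0<\sigma<\min(s,m+1)$ is not an integer, then $F[q]\in\cF_m+\cS^{\sigma,m+1-\sigma}$, with components bounded in terms of the norm of $q$.
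\item[(b)] If $s\le m$ and $c=q^{(k)}(0)/k!$, then
\[
F[q]-cF_s\in\cF_m+\cS^{s+1/2,\,m+1/2-s}+\cS^{s+\delta/2,\,m+1-s+\delta/2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{LG}(a), the integral in \eqref{Par} has norm at most $C\|h\|_{H^0_\sigma}$ in $\cS^{\sigma,m+1-\sigma}$. So (a) follows from Lemma \ref{LCoef}.

For (b) use Lemma \ref{LCoef} with $\sigma=s+\frac12$. By Lemma \ref{LPow}, \eqref{Ansatz} and \eqref{RecB}, the function $v=t^sF_s(\omega t)-\sum_{j\le m}B_j\Phi_j(\omega t)$ satisfies $t^2(L^0-\omega^2)v=-h_1\Phi_m(\omega t)$. Apply \eqref{Green} to $v$ and subtract $c$ times the result from \eqref{Par}. Modulo $\cF_m$ we get
\begin{equation}\label{Diff}
F[q]-cF_s\equiv\int_0^1G\,\Phi_m(\omega t)\tilde h\,\frac{dt}{t^2}+c\int_0^1(G-G^0)\Phi_m(\omega t)h_1\frac{dt}{t^2}.
\end{equation}
Lemma \ref{LG}(a) applies to the first integral. Since $h_1\in H^0_{s-\delta/2}$, Lemma \ref{LG}(b) with $\sigma=s-\delta/2$ applies to the second.
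\end{proof}

\section{Convergence rate for the regular solution}\label{S5}

For $k\in\cO$ put
\[
C_{\ell,k}=\frac{\sqrt\pi\,a_*|D_{k+2}|}{k!}=\frac{\sqrt\pi\,a_*}{4\,k!}\left|\frac{\Gamma(1+\frac k2)\,\Gamma(\ell+\frac{k+3}2)}{\Gamma(-\frac k2)\,\Gamma(\ell+\frac{1-k}2)}\right| .
\]
This is positive, because $k$ is odd and $\ell+\frac{1-k}2$ is not a non-positive integer.

\begin{theorem}\label{TSing}
Let $x^\mu q\in L_1(0,b)$ with $0\le\mu<1$. Then \eqref{NSBF} holds uniformly on bounded sets of $\omega$, and
\[
\sup_{0<x\le b}E_N(x)\le C\bigl(N^{-1}+N^{2\mu-11/6}\bigr),\qquad N\ge1 .
\]
If $\mu>5/12$, the left-hand side is $o(N^{2\mu-11/6})$. In particular, for $\mu\le11/12$ the series converges uniformly in $(\omega,x)\in\mathbb R\times(0,b]$.
\end{theorem}

\begin{proof}
The representation was obtained in Section \ref{S2}. We may increase $\mu$ to at least $1/4$. By \eqref{Born} and Lemma \ref{LG}(a) with $m=0$ and $\rho=\mu$, we have $F[q]\in\cS^{1-\mu,\mu}$. Proposition \ref{PRem} gives the bound.

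Let $\mu>5/12$. The holomorphic functions $q\mapsto N^{11/6-2\mu}R_NF[q](z)$ are bounded on bounded subsets of $X_\mu$, uniformly in $N$ and $z$. Hence they are uniformly Lipschitz there. They tend to $0$ uniformly in $z$ on bounded subsets of $L_1$, and $L_1$ is dense in $X_\mu$. The last assertions follow.
\end{proof}

\begin{theorem}\label{TMain}
Let $\ell\ge-1/2$, $m\ge0$ and $q\in W_1^m[0,b]$. Let $k$ be the least $j\in\cO$ with $j\le m-1$ and $q^{(j)}(0)\ne0$, or $k=\infty$ if there is none.
\begin{enumerate}
\item[(a)] If $m\le2k+2$, then $E_N(x)\le CN^{-m-1}$ for all $N\ge1$ and $x\in(0,b]$. The constant depends only on $\ell$, $m$, $b$ and a bound for $\|q\|_{W_1^m}$.
\item[(b)] If $m\ge2k+3$, then for every $x\in(0,b]$
\[
\lim_{N\to\infty}N^{2k+23/6}E_N(x)=C_{\ell,k}\,|q^{(k)}(0)|\,x^{k+2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The case $m=0$ is contained in Theorem \ref{TSing}. For $m\ge1$ take $\sigma=\frac m2+\frac23$. It is not an integer, and $\sigma<\frac m2+1\le s$. By Propositions \ref{PStr}(a) and \ref{PRem} with $\rho=\frac m2+\frac13$,
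\[
\|R_NF[q]\|_\infty\le C(N^{-m-1}+N^{-m-7/6}).
\]

(b) Here $m+1\ge2s$. By Propositions \ref{PStr}(b) and \ref{PRem},
\[
\|R_N(F[q]-cF_s)\|_\infty=O\bigl(N^{-m-1}+N^{1/6-2s-\delta}\bigr)=o(N^{1/6-2s}).
\]
Lemma \ref{LPow} gives the limit for $x=1$. For general $x$ note that $q_x^{(k)}(0)=x^{k+2}q^{(k)}(0)$.
\end{proof}

\begin{remark}
For $q(x)=x$ and $\ell\ne0$ we obtain
\[
E_N(x)\sim\frac{\sqrt\pi\,a_*}{16}\,|\ell(\ell+1)|\,x^3N^{-35/6},
\]
which contradicts \eqref{Old} for $p\ge6$. The eigenvalue computations in \cite{KT} use the even potential $x^2$, for which this effect is absent.
\end{remark}

\begin{remark}
The error is of exponential type at most $x$ in the upper and lower half-planes. By the Phragm\'en--Lindel\"of theorem, $|u-u_N|\le E_N(x)e^{|\operatorname{Im}\omega|x}$ for complex $\omega$. So the same rates hold in every horizontal strip.
\end{remark}

The transmutation kernel, defined by $u=b_\ell(\omega x)+\int_0^xK(x,t)b_\ell(\omega t)\,dt$, has the $L_2$ expansion
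\begin{equation}\label{K}
K(x,t)=\frac{t^{\ell+1}}{x^{\ell+2}}\sum_{n=0}^\infty\beta_n(x)P_n^{(\nu,0)}\Bigl(1-\frac{2t^2}{x^2}\Bigr);
\end{equation}
see \cite{KT} and the proof of Lemma \ref{LExp}. Motivated by a formula of \cite{CFH} for holomorphic potentials, Kravchenko and Torba conjectured that $t^{-\ell-1}K(x,t)$ is a $C^\infty$ function of $x^2-t^2$ for sufficiently smooth $q$ \cite[Section 1]{KT}. The next result says exactly when this holds.

\begin{corollary}
Let $q\in C^\infty[0,b]$ and $x\in(0,b]$. The following are equivalent:
\begin{enumerate}
\item[(i)] $q^{(j)}(0)=0$ for all $j\in\cO$;
\item[(ii)] $E_N(x)$ decays faster than every power of $N$;
\item[(iii)] $t^{-\ell-1}K(x,t)$ is a $C^\infty$ function of $x^2-t^2$ on the closed segment $[0,x^2]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{TMain} gives (i)$\Leftrightarrow$(ii). We have $|\beta_n(x)|\,\|j_{\ell+2n+1}\|_\infty\le E_{n-1}(x)+E_n(x)$, and $\|j_{\ell+2n+1}\|_\infty$ has order $n^{-5/6}$. So (ii) means that $\beta_n(x)$ decays faster than every power of $n$. A function is $C^\infty$ on $[-1,1]$ if and only if its Fourier--Jacobi coefficients decay in this way. Now use \eqref{K}.
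\end{proof}

For analytic potentials the only alternative to Theorem \ref{TMain}(b) is geometric convergence.

\begin{proposition}
Let $q$ be holomorphic near $[0,x]$, with $q^{(j)}(0)=0$ for all $j\in\cO$. Then $E_N(x)\le Ce^{-\gamma N}$ for some $\gamma>0$.
\end{proposition}

\begin{proof}
The recurrence \eqref{Rec} is solved by $A_j=t^{2j}\alpha_j$, where
\[
\alpha_0=1,\qquad\alpha_{j+1}(t)=\frac12\int_0^1r^j(H\alpha_j)(rt)\,dr,\qquad H=-\frac{d^2}{dt^2}+\frac{2\ell}t\frac d{dt}+q .
\]
As in Lemma \ref{LCoef}, $H$ preserves the holomorphic functions whose derivatives of orders in $\cO$ vanish at $0$. Cauchy's estimates on $m+2$ nested convex neighborhoods of $[0,1]$, spaced at distances of order $1/m$, give
\[
|H\alpha_m|\le(Cm^2)^{m+1}/m!\le(C'm)^{m+2}\qquad\text{on }[0,1],
\]
with constants independent of $m$. Also $h=t^{2m+2}H\alpha_m$. The proof of Lemma \ref{LG} for $m=\rho=0$ shows that $|G(\omega,t)|\le Ct^{-\ell-1}$ for all $\omega>0$. So for $m\ge\ell+1$, by \eqref{B1} and \eqref{B2}, the integral in \eqref{Par} is at most
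\[
(Cm)^{m+3}\min(\omega^{-m},\omega^{\ell+1}/m!).
\]
For $n\ge m$, $\beta_n(1)$ is the $n$th coefficient of this integral. Take $m=[\epsilon n]$. Up to powers of $n$, the range $\omega\ge n$ contributes at most $(C\epsilon)^m$ to the coefficient, and the range $\omega\le n$ at most $C^m(e/4)^{2n}$. For small $\epsilon$ both bounds decay geometrically.
\end{proof}

\section{Optimality of the estimates}\label{S6}

\begin{theorem}\label{TOpt}
Fix $x\in(0,b]$. Let the Banach space $X$ and the rate $r_N$ be either of the following:
\begin{enumerate}
\item[(i)] $X$ consists of the $C^m$ functions supported in $[x/4,3x/4]$, $m\ge0$, and $r_N=N^{-m-1}$;
\item[(ii)] $X=L_1((0,b),t^\mu dt)$, $5/12<\mu<1$, and $r_N=N^{2\mu-11/6}$.
\end{enumerate}
Then for every positive sequence $\epsilon_N\to0$ there is a residual set of $q\in X$ for which $\limsup_{N}E_N(x)/(\epsilon_Nr_N)=\infty$.
\end{theorem}

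Thus the bounds of Theorems \ref{TSing} and \ref{TMain}(a) are optimal for all $\mu$ and $m$; case (i) with $m=0$ covers $\mu\le5/12$. For $\mu>11/12$ the sequence $E_N(x)$ is unbounded for generic $q$.

\begin{proof}
Suppose the conclusion fails. By Baire's theorem, $\|R_NF[q]\|_\infty\le M\epsilon_Nr_N$ for all $N$ and all $q$ in some ball. By Section \ref{S5}, $\|R_NF[q]\|_\infty\le Cr_N$ on every ball. Apply the three circles theorem on the complex lines through the center of the first ball. It shows that $\|R_NF[q]\|_\infty=o(r_N)$ uniformly on bounded sets. By Cauchy's estimate at $q=0$,
\begin{equation}\label{Contra}
\sup_{\|h\|_X\le1}\|R_NF^{(1)}[h]\|_\infty=o(r_N).
\end{equation}
We show that this is false.

(i) Take $\phi\in C_c^\infty(1/4,3/4)$ with $\int\phi=1$, and $h=\Lambda^{-m}\phi(t)e^{2i\Lambda t}$, $\Lambda\ge1$. These functions are bounded in $X$. For $w\ge1$ and $1/4\le t\le3/4$, Hankel's expansions give
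\[
G^0(w,t)b_\ell(wt)=\frac1w\sum_{j=-1}^1a_j(w,t)e^{2ijwt},\qquad a_{-1}=\tfrac14e^{iw+i\pi\ell/2}+O(1/w),
\]
where the $a_j$ and their $t$-derivatives are bounded. For $w\le1$ the product itself has bounded $t$-derivatives. Let $F=F^{(1)}[h]$. Integrating by parts in \eqref{Born}, we find $|F(\Lambda)|\sim\frac14\Lambda^{-m-1}$ and
\[
|F(w)|\le\frac{C\Lambda^{-m}}{1+w}\bigl((1+|w-\Lambda|)^{-2}+\Lambda^{-2}\bigr).
\]
Hence $\|F\|_{L_2}\le C\Lambda^{-m-1}$. For $\Lambda\ge2\nu_N$, Bessel's inequality and \eqref{B2} give
\[
|F(\Lambda)-R_NF(\Lambda)|\le\|F\|_{L_2}\Bigl(\sum_{n\le N}\frac{4\nu_n}\pi j^2_{\ell+2n+1}(\Lambda)\Bigr)^{1/2}\le\frac{CN}\Lambda\,\Lambda^{-m-1}.
\]
Take $\Lambda=AN$ with a large fixed $A$. Then $|R_NF(\Lambda)|\ge\frac18(AN)^{-m-1}$, contradicting \eqref{Contra}.

(ii) Let $s=1-\mu$, so that $D_s\ne0$. By Lemma \ref{LPow}, $\|R_NF^{(1)}[t^{-1-\mu}]\|_\infty\ge\gamma r_N$ for some $\gamma>0$ and all large $N$. Split $t^{-1-\mu}$ into its restrictions to the sets
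\[
t<A^{-1}N^{-2},\qquad A^{-1}N^{-2}\le t\le AN^{-2},\qquad t>AN^{-2}.
\]
Choose $\eta>0$ with $\mu\pm\eta\in(5/12,1)$. By Cauchy's estimate, the bound of Theorem \ref{TSing} holds for the linear map $R_NF^{(1)}$. Use it with $\mu+\eta$ for the first piece and with $\mu-\eta$ for the third. Each then contributes at most $CA^{-\eta}r_N$. For large fixed $A$ the middle piece therefore contributes at least $\gamma r_N/2$. Its norm in $X_\mu$ is $2\log A$, which contradicts \eqref{Contra}.
\end{proof}

\section{Convergence rate for the derivative}\label{S7}

Let $Q(x)=\int_0^xq$. The companion of \eqref{NSBF} is
\begin{equation}\label{Der}
u'(\omega,x)=\omega b_\ell'(\omega x)+\frac{Q(x)}2b_\ell(\omega x)+\sum_{n=0}^\infty\gamma_n(x)j_{\ell+2n+1}(\omega x).
\end{equation}
Denote by $\tilde E_N(x)$ the supremum over real $\omega$ of its truncation error. Theorem 6.3 of \cite{KT} states the bound $O(N^{-p})$ for $q\in W_1^{2p+1}[0,b]$.

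\begin{theorem}
Let $m\ge1$, $q\in W_1^m[0,b]$ and $x\in(0,b]$, and let $k$ be as in Theorem \ref{TMain}. Then \eqref{Der} holds. If $m\le2k+1$, then $\tilde E_N(x)=O(N^{-m})$. If $m\ge2k+2$, then
\[
\tilde E_N(x)\sim\frac{2C_{\ell,k}}{k+1}\,|q^{(k)}(0)|\,x^{k+1}N^{-2k-11/6}.
\]
\end{theorem}

\begin{proof}
Put $\tilde F=u'(\omega,1)-\omega b_\ell'(\omega)-\frac12Q(1)b_\ell(\omega)$ and use Lemma \ref{LCoef} with $\sigma>1$. Then $A_1=o(t)$, so \eqref{Rec} forces $A_1=tQ(t)/2$. Since $z\Phi_j'=\Phi_{j-1}-(\ell+2j)\Phi_j$, we have
\[
U'(\omega,1)-\omega b_\ell'(\omega)-\tfrac12Q(1)b_\ell(\omega)\in\cF_m .
\]
By \eqref{Green}, $\tilde F$ equals, modulo $\cF_m$, the integral in \eqref{Par} with $G_1$ in place of $G$.

Taking $1<\sigma<2$ we see from Lemma \ref{LG}(a) that $\tilde F$ decays like a power, so Lemma \ref{LExp} gives \eqref{Der}. If $m\le2k+1$, take $\sigma=\frac m2+\frac76<s$. Then $\tilde F\in\cF_m+\cS^{m/2+1/6,\,m/2-1/6}$, and Proposition \ref{PRem} gives $O(N^{-m})$.

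Let $m\ge2k+2=2s-2$. Since $B_1=t^s/(2s-2)$, formula \eqref{Diff} holds with $G_1$, $G_1^0$ in place of $G$, $G^0$ and with $\tilde F-c\tilde F_s$ on the left, where
\[
\tilde F_s=sF_s+zF_s'-\frac{b_\ell}{2s-2}.
\]
By Lemma \ref{LG} and Proposition \ref{PRem},
\[
\|R_N(\tilde F-c\tilde F_s)\|_\infty=O(N^{-m}+N^{13/6-2s-\delta})=o(N^{13/6-2s}).
\]
The same formula shows that $\tilde F_s$ decays like a power, so Lemma \ref{LExp} applies to it. Solving \eqref{Yeq} for $zY'$ we find $\beta_n[\tilde F_s]=2\nu_n\tilde d_n$ with
\[
\tilde d_n=\Bigl(s-\frac12-\frac{\nu_n^2+(s-1)^2-\nu^2}{2(s-1)}\Bigr)d_n=-\frac{2n^2}{k+1}\,d_n\bigl(1+O(1/n)\bigr).
\]
The second half of the proof of Lemma \ref{LPow} applies to $\tilde d_n$ and gives the asymptotics for $x=1$. Rescaling multiplies the derivative by $1/x$.
\end{proof}

\appendix
\section{An estimate for sums of Bessel functions}\label{App}

\begin{proof}[Proof of Lemma \ref{LSum}]
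For $|\tau|\ge2$ we have $|\zeta|\le1/3$, and the claim follows from \eqref{B2}. Let $|\tau|\le2$, $\kappa=\nu_{N+1}$ and
\[
S_\zeta(z)=\sum_{j\ge0}\zeta^jJ_{\kappa+j}(z),\qquad c=\frac{\zeta+\zeta^{-1}}2,\qquad\text{so that }c^2=1-\tau^2 .
\]
The sum in the lemma is $\frac12\zeta^\kappa(S_\zeta+S_{-\zeta})$. Passing to $-\zeta$ only changes the signs of $\tau$ and $c$. It is therefore enough to prove
\begin{equation}\label{Two}
|S_\zeta(z)|\le C,\qquad\text{and}\qquad|S_\zeta(z)|\le Cz^{1/2}\kappa^{-5/6}\ \text{ if }|c|z\le\kappa/2 .
\end{equation}
Indeed, for $|c|z>\kappa/2$ the first bound gives $z^{-1/2}|S_\zeta|\le C\kappa^{-1/2}|1-\tau^2|^{1/4}$.

\emph{The first bound.} Write $\kappa=\alpha+n$ with $1\le\alpha<2$ and $n\in\mathbb N_0$. Bateman's integral \cite[\S12.2]{W},
\[
J_{\alpha+n}(z)=\alpha\int_0^zJ_\alpha(w)J_n(z-w)\frac{dw}w,
\]
and the uniform integrability of $J_\alpha(w)/w$ reduce the bound to the case $\kappa=n$. By the maximum principle we may take $\zeta=e^{i\theta}$. Then $S_\zeta(z)$ is the sum of the terms with non-negative index in the Fourier series of $f(\theta)=e^{i(z\sin\theta-n\theta)}$. By the formula for the conjugate function it suffices to bound
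\[
\mathrm{p.v.}\int_{-1}^1\exp\bigl(i\xi_1\phi+i\xi_2(\cos\phi-1)+i\xi_3(\sin\phi-\phi)\bigr)\frac{d\phi}\phi
\]
uniformly in $\xi\in\mathbb R^3$. This is a case of the theorem of Stein and Wainger on Hilbert transforms along curves \cite{SW}, and we recall their argument.

On the set $h/2\le|\phi|\le h$, $h=2^{-j}$, put $\phi=hr$. The phase becomes $\xi^{(h)}\cdot\gamma_h(r)$, where
\[
\xi^{(h)}=(\xi_1h,\xi_2h^2,\xi_3h^3),\qquad\gamma_h(r)=\Bigl(r,\frac{\cos hr-1}{h^2},\frac{\sin hr-hr}{h^3}\Bigr).
\]
The curves $\gamma_h$ have uniformly bounded derivatives, and $\det(\gamma_h',\gamma_h'',\gamma_h''')=1$. So this part of the integral is $O(|\xi^{(h)}|^{-1/3})$ by van der Corput's lemma. It is also $O(|\xi^{(h)}|)$, because $1/\phi$ is odd. Since $|\xi^{(h/2)}|\le|\xi^{(h)}|/2$, the sum over $j$ is bounded.

\emph{The second bound.} Let $\Sigma=S_\zeta-\frac12J_\kappa$. The recurrence relations for $J_\lambda'$ give $\Sigma'=i\tau\Sigma+\frac12(c+\kappa/z)J_\kappa$. Hence
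\[
|\Sigma(z)|=\frac12\Bigl|\int_0^ze^{-i\tau w}\Bigl(c+\frac\kappa w\Bigr)J_\kappa(w)\,dw\Bigr| .
\]
Put $y=w^{1/2}J_\kappa$ and $Z=e^{-i\tau w}(y'+i\tau y)$. By the Bessel equation the integrand equals
\[
\frac{w^{1/2}}{\kappa-cw}\Bigl(Z'+\frac{e^{-i\tau w}y}{4w^2}\Bigr).
\]
If $|c|z\le\kappa/2$, the first factor has supremum and total variation at most $Cz^{1/2}/\kappa$ on $[0,z]$. By \eqref{B2} and the recurrence relations, $|Z|\le C\kappa^{1/6}$. Also $\int_0^\infty|y|w^{-2}dw\le C$. Integration by parts gives $|\Sigma(z)|\le Cz^{1/2}\kappa^{-5/6}$. By \eqref{B2} the same bound holds for $J_\kappa(z)$, and \eqref{Two} follows.
\end{proof}

\end{document}
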